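\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{eg}[thm]{Example}

\newcommand{\e}{\mathsf e}
\newcommand{\f}{\mathsf f}
\newcommand{\g}{\mathsf g}
\newcommand{\Pa}{{\mathcal P}}
\newcommand{\dis}{\mathbin{\#}}

\begin{document}
\title{A Cayley representation for monoids with tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jackson and Stokes that restriction monoids with tests can be represented by partial functions. The original proof forms quotients by right congruences built from maximal separating filters. Here neither filters nor quotients appear. Given two elements, we pick a minimal idempotent separating them in a finite semilattice, apply first order compactness, and let the monoid act by right multiplication. Test complement is then preserved by a single application of its axiom. The same action represents extended {\em if-then-else}, intersection and weak comparison.
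\end{abstract}

\maketitle

\section{Background and definitions}

\subsection{Some conventions}
A {\em function on $X$} may be partial. We write $\Pa(X)$ for the monoid of these functions, composed from left to right, and $I(X)$ for the Boolean algebra of restrictions of the identity. For $f\in\Pa(X)$, the identity on the domain of $f$ is denoted $D(f)$. An algebra is called {\em functional} if it embeds in some $\Pa(X)$ in such a way that all its operations have their intended meanings.

\subsection{Domain and tests}
A {\em restriction semigroup} is a semigroup $S$ with a unary operation $D$ subject to the following laws.
\begin{align}
&\bullet\quad D(s)s=s &\label{D1}\\*
&\bullet\quad D(st)=D(s)D(st) &\label{D2}\\
&\bullet\quad D(s)D(t)=D(t)D(s) &\label{D3}\\
&\bullet\quad D(D(s))=D(s) &\label{D4}\\
&\bullet\quad sD(t)=D(st)s &\label{D5}
\end{align}
The letters $\e,\f,\g$ stand for {\em domain elements}, that is, members of $D(S)$. These are idempotent by \eqref{D1} and \eqref{D4}, and they satisfy
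\begin{align}
&\bullet\quad D(\e s)=\e D(s), &\label{D6}\\*
&\bullet\quad D(sD(t))=D(st). &\label{D7}
\end{align}
Indeed, \eqref{D2}--\eqref{D5} give $D(\e s)=\e D(\e s)=D(\e s)\e=\e D(s)$, and then $D(sD(t))=D(D(st)s)=D(st)D(s)=D(st)$. Thus $D(S)$ is a semilattice, ordered by $\e\leq\f\Leftrightarrow\e=\e\f$, and \eqref{D2} reads $D(st)\leq D(s)$.

A {\em restriction monoid with tests} $(S,B)$ consists of a restriction semigroup $S$ with identity $1$ and zero $0$, and a Boolean algebra $B\subseteq S$ with top $1$, bottom $0$ and multiplication as meet, such that for $s,t,u\in S$ and $\alpha\in B$:
\begin{align}
&\bullet\quad D(\alpha)=\alpha, &\label{T1}\\*
&\bullet\quad D(s\alpha)t=D(s\alpha)u\ \And\ D(s\alpha')t=D(s\alpha')u\ \Rightarrow\ D(s)t=D(s)u. &\label{T2}
\end{align}
These axioms are due to Jackson and Stokes \cite{JS}, for whom $S$ models possibly non-halting programs and $B$ the conditions occurring in them. They hold in $(\Pa(X),I(X))$. The main theorem of that article \cite[Theorem 2.7]{JS} asserts that all their models are functional, and our purpose is to simplify its proof.

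\subsection{Earlier representations}
Without tests there is a well known Cayley representation, in which $s$ sends $x\in S$ to $xs$ provided that $D(xs)=D(x)$; for the representation theorem in this case see Trokhimenko \cite{trok} and Jackson and Stokes \cite{csg}. It does not preserve test complement: if $\alpha\notin\{0,1\}$, then neither $\alpha$ nor $\alpha'$ is defined at the point $1$.

The proof in \cite{JS} therefore turns to Schein's determinative pairs \cite{schein}. Zorn's Lemma supplies a filter of $D(S)$ that is maximal among those separating two given elements. The filter determines a right ideal and a right congruence, and $S$ is shown to act on the congruence classes outside the ideal. For complement, the filter is enlarged in two ways, and witnesses from the two enlargements are combined to reach a contradiction. Jackson and Stokes use maximal separating filters again in \cite{restr}, while Panicker, Krishna and Bhaduri \cite{PKB} use quotients determined by maximal congruences for their non-halting tests.

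We show that the Cayley action is adequate after all, once its points are suitably chosen. The whole proof consists of Lemmas \ref{point} and \ref{action} and Theorem \ref{main}; the material after these treats the richer signatures of \cite{JS}.

The ingredients have precedents. Making an extremal choice subject to separating a given pair is the idea of \cite{JS}. McLean \cite{mclean} uses right multiplication on atoms to obtain complete representations, for algebras with intersection and antidomain that are already known to be functional. Finding missing points in an elementary extension is a familiar device for Boolean algebras and relation algebras; see Luxemburg \cite{lux} and Hirsch and Hodkinson \cite{HH}. Compare also Schein's view of maximal filters as infinitesimal elements, recalled by Lawson, Margolis and Steinberg \cite{LMS}.

\subsection{Compactness}
The proof uses one outside result, the compactness theorem of first order logic (see Hodges \cite{hodges}), in the following form.

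\smallskip
{\em Let $\Sigma$ be a set of first order formulas with parameters from a structure $S$. If each finite subset of $\Sigma$ is satisfied by some assignment of the free variables in $S$, then $\Sigma$ is satisfied by an assignment in some elementary extension $T$ of $S$.}
\smallskip

All we need from the word ``elementary'' is that $T$ contains $S$ as a substructure and obeys the same laws, implications included. When tests are present, $B$ is treated as a unary relation and complement as a binary one. Compactness takes the place of Zorn's Lemma, and some such principle is unavoidable (Subsection \ref{stone}).

\section{Representations}

\subsection{Representing tests and extended {\em if-then-else}}
Fix distinct elements $a,b$ of a restriction semigroup $S$, which may carry tests or further operations. Call a domain element $\e$ {\em separating} if $\e a\neq\e b$. One of $D(a)$ and $D(b)$ is separating, since otherwise $a=D(a)b$ and $b=D(b)a$, whence $a=D(a)D(b)a=D(b)a=b$. Name the two elements so that $D(a)$ is separating.

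\begin{lem}\label{point}
Some elementary extension $T$ of $S$ has a separating domain element $\e\leq D(a)$ such that, for every $s\in S$,
\begin{equation}\label{min}
D(\e s)\mbox{ is separating}\ \Rightarrow\ D(\e s)=\e.
\end{equation}
\end{lem}
\begin{proof}
The requirements on $\e$ are first order formulas, with one instance of \eqref{min} for each $s\in S$. By compactness, it is enough to meet them in $S$ for finitely many elements $s_1,\dots,s_n$. In the finite semilattice generated by $D(a),D(s_1),\dots,D(s_n)$, take a minimal separating element $\e\leq D(a)$. Each $D(\e s_i)=\e D(s_i)$ belongs to this semilattice and lies below $\e$, so it equals $\e$ if it is separating.
\end{proof}

Working in $T$, put
\[
X=\{x\in \e S\mid D(x)=\e\},
\]
and for $s\in S$ let $s^\theta\in\Pa(X)$ send $x$ to $xs$ whenever $xs\in X$. If $x\in X$ then $xs\in\e S$, so Lemma \ref{point} describes the domain of $s^\theta$ in two ways:
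\begin{equation}\label{key}
xs\in X\ \Leftrightarrow\ D(xs)=\e\ \Leftrightarrow\ D(xs)\mbox{ is separating}.
\end{equation}
The first description gives the usual Cayley argument, and the second deals with tests.

\begin{lem}\label{action}
The map $\theta$ preserves composition and $D$, and $a^\theta\neq b^\theta$. It sends an identity element to the identity function, and a zero with $D(0)=0$ to the empty function.
\end{lem}
\begin{proof}
Let $x\in X$ and $s,t\in S$. If $xst\in X$, then $\e=D(xst)\leq D(xs)\leq D(x)=\e$, so $xs\in X$. Hence $(st)^\theta=s^\theta t^\theta$. By \eqref{D7}, the functions $D(s)^\theta$ and $s^\theta$ have the same domain, and on it $xD(s)=D(xs)x=D(x)x=x$. Hence $D(s)^\theta=D(s^\theta)$.

Since $\e=\e D(a)=D(\e a)$, both $\e$ and $\e a$ belong to $X$. So $a^\theta$ sends $\e$ to $\e a$, whereas $b^\theta$ can only send it to $\e b\neq\e a$. Finally $x1=x$, and $D(x0)=0$ is not separating.
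\end{proof}

Carry out this construction for each pair of distinct elements, and let $S$ act on the disjoint union of the resulting sets $X$. This action is faithful by Lemma \ref{action}. Every operation in this article is computed separately on the pieces of the union, so it is correctly represented as soon as each $\theta$ preserves it.

\begin{thm}[Jackson and Stokes]\label{main}
Each restriction monoid with tests $(S,B)$ embeds in $(\Pa(Y),I(Y))$ for some set $Y$, with composition, $D$, $0$, $1$ and test complement preserved.
\end{thm}
\begin{proof}
Only the tests remain to be considered. Let $\alpha\in B$. By \eqref{T1} and Lemma \ref{action}, $\alpha^\theta$ and $(\alpha')^\theta$ lie in $I(X)$, and they are disjoint because $\alpha\alpha'=0$. If $x\in X$, then $D(x)$ is separating. By law \eqref{T2} in $T$, so is one of $D(x\alpha)$ and $D(x\alpha')$. Hence by \eqref{key}, one of $\alpha^\theta$ and $(\alpha')^\theta$ is defined at $x$.
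\end{proof}

For functions, the {\em extended if-then-else} $(s,\alpha)[t,u]$ is $D(s\alpha)t\cup D(s\alpha')u$. An {\em extended if-then-else monoid} is a restriction monoid with tests having an operation whose value $w=(s,\alpha)[t,u]$ always satisfies
\begin{align}
&\bullet\quad D(s\alpha)w=D(s\alpha)t,\qquad D(s\alpha')w=D(s\alpha')u,\qquad D(w)\leq D(s). &\label{ite}
\end{align}
The following is deduced just as in \cite{JS}.

\begin{cor}\label{corite}
Extended if-then-else monoids are functional.
\end{cor}
\begin{proof}
In the representation of Theorem \ref{main}, $D(s)$ is the union of $D(s\alpha)$ and $D(s\alpha')$. So \eqref{ite} gives $w=D(s)w=D(s\alpha)t\cup D(s\alpha')u$.
\end{proof}

\subsection{Representing intersection}
For functions $s$ and $t$, put $s*t=D(s\cap t)$, so that $s\cap t=(s*t)s$. This operation was axiomatized by Dudek and Trokhimenko \cite{DT} and by Jackson and Stokes \cite{agree}. In the terminology of the latter, a semigroup with a binary operation $*$ is {\em twisted agreeable} if the following hold (products bind more tightly than $*$).
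\begin{align}
&\bullet\quad (s*s)s=s &\label{A1}\\*
&\bullet\quad s*t=t*s &\label{A2}\\
&\bullet\quad (s*t)s=(s*t)t &\label{A3}\\
&\bullet\quad (u*v)s*t=(s*t)(u*v) &\label{A4}\\
&\bullet\quad u(s*t)=(us*ut)u &\label{A5}
\end{align}
The next facts are standard, and we prove them to keep the account self-contained.

\begin{lem}\label{basic}
A twisted agreeable semigroup is a restriction semigroup under $D(s)=s*s$. Moreover $s*t$ is a domain element below $D(s)$, and $\f(s*t)=\f s*\f t$ for every domain element $\f$.
\end{lem}
\begin{proof}
Let $p=u*v$ and $q=s*t$. Laws \eqref{A2} and \eqref{A4} give $ps*pt=qp^2$, so $pq=qp^3$ by \eqref{A5}. Laws \eqref{A1}, \eqref{A2} and \eqref{A4} give $q=qD(s)=qD(t)$. In particular $D(t)$ is idempotent, and so commutes with $q$. Now $q^2=qs*t=qt*t=D(t)q=q$, by \eqref{A3} and \eqref{A4}. The values of $*$ are therefore commuting idempotents, and $ps*pt=p(s*t)$. Also $D(q)=qq*q=D(q)q=q$, and $D(st)=D(D(s)st)=D(s)D(st)$. Laws \eqref{D1} and \eqref{D5} are instances of \eqref{A1} and \eqref{A5}.
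\end{proof}

From here on, ``with tests'' means that the underlying restriction semigroup is a restriction monoid with tests.

\begin{thm}\label{agreethm}
Twisted agreeable semigroups, with or without tests, are functional.
\end{thm}
\begin{proof}
We must show, for $x\in X$ and $s,t\in S$, that $x(s*t)=x$ if and only if $xs=xt\in X$. Both conditions imply $xs=xt$, the first by \eqref{A3}. But if $xs=xt$, then $x(s*t)=(xs*xs)x=xD(s)$ by \eqref{A5}, and by Lemma \ref{action} this equals $x$ exactly when $xs\in X$.
\end{proof}

\subsection{Representing weak comparison}
For functions, let $s\dis t$ be the identity on the set of points where $s$ and $t$ are both defined and take different values; this is written $(s\neq t)$ in \cite{JS}. A {\em disagreeable semigroup} is defined there as a twisted agreeable semigroup with zero and an operation $\dis$ obeying these laws.
\begin{align}
&\bullet\quad D(s\dis t)=s\dis t &\label{N1}\\*
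&\bullet\quad u(s\dis t)=(us\dis ut)u &\label{N2}\\
&\bullet\quad (s*t)(s\dis t)=0 &\label{N3}\\
&\bullet\quad \f(s\dis t)=\f s\dis\f t &\label{N4}\\
&\bullet\quad s*t\leq\f\ \And\ s\dis t\leq\f\ \Rightarrow\ D(s)D(t)\leq\f &\label{N5}
\end{align}
Functions also satisfy
\begin{align}
&\bullet\quad s\dis t\leq D(s)D(t). &\label{N6}
\end{align}
The next example shows that this law has to be added to the hypotheses of Theorem 2.17 and Corollary 2.18 in the arXiv version of \cite{JS}.

\begin{eg}
In the multiplicative monoid $\{0,1\}$, let $s*t=st$, and let $s\dis t=1$ exactly when $s$ and $t$ are distinct. This is a disagreeable semigroup, with tests $\{0,1\}$, that is not functional.
\end{eg}
\begin{proof}
Any semilattice is twisted agreeable under $s*t=st$, with $D(s)=s$, and \eqref{N1}, \eqref{N3} and \eqref{N5} are then immediate, as are \eqref{T1} and \eqref{T2}. In \eqref{N2} and \eqref{N4}, both sides are $0$ if the left multiplier is $0$, and both are $s\dis t$ if it is $1$. However $0\dis 1=1$ and $D(0)D(1)=0$, contrary to \eqref{N6}.
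\end{proof}

\begin{thm}\label{disthm}
Disagreeable semigroups satisfying \eqref{N6}, with or without tests, are functional.
\end{thm}
\begin{proof}
By \eqref{N1} and \eqref{N3}, $0$ is a domain element, so $0^\theta$ is empty. As $\theta$ preserves $D$ and $*$, laws \eqref{N1}, \eqref{N3} and \eqref{N6} give $(s\dis t)^\theta\subseteq s^\theta\dis t^\theta$. For equality, let $x,xs,xt\in X$. We must show that $(s*t)^\theta$ or $(s\dis t)^\theta$ is defined at $x$.

Put $\f=xs*xt$ and $\g=xs\dis xt$. Both lie below $D(xs)=\e=D(x)$, so \eqref{A5}, \eqref{N2} and \eqref{D6} give $D(x(s*t))=\f$ and $D(x(s\dis t))=\g$. By \eqref{key}, it suffices that one of $\f,\g$ be separating. Suppose that neither is. Since $\f\leq\e\leq D(a)$, we have
\[
\f(a*b)=\f a*\f b=D(\f a)=\f.
\]
Thus $\f\leq a*b$, and likewise $\g\leq a*b$. Law \eqref{N5} in $T$ now yields $\e=D(xs)D(xt)\leq a*b$. Then $\e a=\e b$ by \eqref{A3}, a contradiction.
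\end{proof}

The {\em weak comparison} $(s=t)[u,v]$ of functions is $(s*t)u\cup(s\dis t)v$. A {\em weak comparison monoid} is a monoid with zero and a quaternary operation for which $s*t:=(s=t)[1,0]$ and $s\dis t:=(s=t)[0,1]$ give a disagreeable semigroup, and whose value $w=(s=t)[u,v]$ always satisfies
\begin{align}
&\bullet\quad (s*t)w=(s*t)u,\qquad (s\dis t)w=(s\dis t)v,\qquad D(w)\leq D(s)D(t). &\label{wc}
\end{align}
Here no additional law is needed.

\begin{cor}
Weak comparison monoids, with or without tests, are functional.
\end{cor}
\begin{proof}
With $u=0$ and $v=1$, the inequality in \eqref{wc} and law \eqref{N1} give \eqref{N6}, so Theorem \ref{disthm} applies. In the resulting representation, $D(s)D(t)$ is the union of $s*t$ and $s\dis t$. Hence $w=D(s)D(t)w=(s*t)u\cup(s\dis t)v$.
\end{proof}

\section{Some special cases}

\subsection{Finite algebras}
If $D(S)$ is finite, compactness is not needed: take $T=S$ and any minimal separating $\e\leq D(a)$. Then $X=\{x\in S\mid D(x)=\e\}$, which is a transversal for the congruence classes used in \cite{JS} for the principal filter of $\e$. The action depends only on $\e$, and different elements $\e$ give disjoint subsets of $S$. So a finite restriction monoid with tests, along with any of the further operations represented above, is represented by right multiplication on a subset of $S\setminus\{0\}$.

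\subsection{$S=B$ and Stone's theorem}\label{stone}
A Boolean algebra $B$, with meet as product and $D(\alpha)=\alpha$, gives a restriction monoid with tests $(B,B)$. For these, Theorem \ref{main} is Stone's representation theorem. Over ZF, both Stone's theorem and compactness are equivalent to the Boolean prime ideal theorem; see Jech \cite[Chapter 2]{jech}.

Conversely, the proof above needs no choice beyond compactness. To avoid selecting an extension $T$ for each pair, use one variable $\e_{a,b}$ for every $(a,b)$ with $a\neq D(a)b$, and apply compactness once. The conditions on different variables are independent, so the proof of Lemma \ref{point} is unchanged. Thus Theorem \ref{main} is itself equivalent over ZF to the Boolean prime ideal theorem.

\end{document}
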